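# Roots of bounded defect, the number of quantum roots, and the affinized Bruhat order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert and Philippe proved that a Kac–Moody root system of rank $n$ has at most $n^{n+5}$ quantum roots, which are the roots of defect zero. We extend their finiteness theorem to every defect, with a height bound that is linear in the defect and whose constant has the optimal order $n^2$. We replace $n^{n+5}$ by $4^n$, and exponential growth is unavoidable. In indecomposable type, we determine exactly which elements of the affinized Weyl semigroup have finitely many cocovers. Finally, we prove Postnikov's minimal-weight theorem for the quantum Bruhat graph in every Kac–Moody type.

## 1. Introduction

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix of size $n$, not necessarily symmetrizable. Fix a free and cofree root datum with $\langle\alpha_i^\vee,\alpha_j\rangle=a_{ij}$, Weyl group $W$, coroot lattice $Q^\vee$ and integral Tits cone $Y^+$. All roots are real roots. The **defect** of a positive root $\beta$ is the nonnegative integer
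$$\operatorname{def}(\beta)=\operatorname{ht}(\beta^\vee)-\tfrac12\bigl(\ell(s_\beta)+1\bigr).$$
The root is **quantum** if its defect is zero. Quantum roots govern the covers of the affinized Bruhat order on $W^+=Y^+\rtimes W$, whose elements we write $\pi^\mu w$.

They also govern the **quantum Bruhat graph** on $W$. For $\beta>0$, this graph has an edge $u\to us_\beta$ in two cases:

- a *Bruhat edge*, of weight $0$, if $\ell(us_\beta)=\ell(u)+1$;
- a *quantum edge*, of weight $\beta^\vee$, if $\ell(us_\beta)=\ell(u)+1-2\operatorname{ht}(\beta^\vee)$.

Weights add along paths and are compared coefficientwise.

### Previous results

The best results known to me are the following.

- Hébert and Philippe proved that there are at most $n^{n+5}$ quantum roots, and that their coroots have height at most $n\max(6,n+1)$ [HP, Theorem 2.30, Proposition 2.29]. For symmetric $A$, qualitative finiteness at each defect can also be extracted from the theory of dominance [BH, Fu].
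- Extending work of Welch [We], they deduced that intervals in $W^+$ are finite. They proved that $\pi^\mu w$ has finitely many cocovers if the stabilizer $W_\mu$ is finite or equals $W$ [HP, Theorem 3.7]. If $A$ is indecomposable and $W$ has an infinite proper parabolic subgroup, they showed that *some* element has infinitely many [HP, Lemma 3.9].
- All shortest paths between two vertices of the quantum Bruhat graph have the same weight when $W$ is finite [Po, Lemma 1]. Dean proved this in type $A_1^{(1)}$ [De]. As noted in [HP, §1], the corresponding properties in other infinite types remained conjectural.

### New results

**Theorem 1.** Every positive root of defect $k$ satisfies
$$\operatorname{ht}(\beta^\vee)\le (n^2+n+1)(3k+1).$$
In particular, there are finitely many roots of each defect. For every $n\ge3$, some matrix of size $n$ has a quantum coroot of height $\binom n2+1$.

Thus the best constant $C(n)$ in $\operatorname{ht}(\beta^\vee)\le C(n)(k+1)$ has order exactly $n^2$. Linearity in $k$ is optimal, since $\operatorname{ht}(\beta^\vee)>k$.

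**Theorem 2.** There are at most $4^n$ quantum roots. For every $n$, some matrix of size $n$ has at least $2^{n-1}$.

I do not determine the exact exponential growth rate.

**Theorem 3.** Let $A$ be indecomposable. An element $\pi^\mu w\in W^+$ has finitely many cocovers if and only if $W_\mu$ is finite or equals $W$.

**Theorem 4.** For any $A$ and any $u,v\in W$, the weights of paths from $u$ to $v$ in the quantum Bruhat graph have a least element $\operatorname{wt}(u,v)$. A path has this weight if and only if it is shortest.

Corollary 9 uses Theorem 4 to describe explicitly the intervals of $W^+$ that lie far from the walls.

## 2. Preliminaries

Write $\operatorname{Inv}(w)=\{\gamma>0:w\gamma<0\}$, a set of size $\ell(w)$. We repeatedly use **sign symmetry**: for any roots $\gamma,\delta$, the integers $\langle\gamma^\vee,\delta\rangle$ and $\langle\delta^\vee,\gamma\rangle$ are both positive, both zero or both negative [Ba, Lemme 1.1.10].

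If $\beta>0$ is not simple, then $\langle\beta^\vee,\alpha_i\rangle>0$ for some $i$. For any such $i$, both $s_\beta\alpha_i$ and $s_is_\beta\alpha_i$ are negative, so $\ell(s_is_\beta s_i)=\ell(s_\beta)-2$. Iterating gives
$$\beta=w\alpha,\qquad w=s_{i_L}\cdots s_{i_1},\qquad \ell(s_\beta)=2L+1,$$
where $\alpha$ is simple and the word is reduced.

Put $f=-\langle\alpha^\vee,\cdot\rangle$. The inversions of $w$ are the roots $\gamma_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$. On the way from $\alpha^\vee$ to $\beta^\vee$, the $t$-th reflection adds $f(\gamma_t)\alpha_{i_t}^\vee$. Hence
$$f\ge1\text{ on }\operatorname{Inv}(w),\qquad \operatorname{def}(\beta)=\sum_{\gamma\in\operatorname{Inv}(w)}\bigl(f(\gamma)-1\bigr).\tag{1}$$

Put $e_{ij}=-a_{ij}$ for $i\ne j$. Given $x=\sum x_i\alpha_i^\vee$, say that the vertex $j$ can **fire** if
$$\sum_{i\ne j}e_{ij}x_i=2x_j+1.\tag{2}$$
Firing applies $s_j$, and so increases the *value* $x_j$ by one. By the above, the quantum coroots are exactly the vectors obtained from simple coroots by firings.

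## 3. Proof of Theorem 1

Keep the notation of §2 and put $N=\operatorname{Inv}(w)$. Call $\gamma\in N$ *good* if $f(\gamma)=1$, and *bad* otherwise. By (1), there are at most $k$ bad roots, and $\operatorname{ht}(\beta^\vee)=1+k+|N|$.

For good $\gamma$, put $m_\gamma=-\langle\gamma^\vee,\alpha\rangle\ge1$ and $\eta_\gamma=s_\gamma\alpha$. Then
$$\eta_\gamma=\alpha+m_\gamma\gamma,\qquad \eta_\gamma^\vee=\alpha^\vee+\gamma^\vee,\qquad f(\eta_\gamma)=m_\gamma-2.$$
Call a good root $\gamma$ *ordinary* if $\eta_\gamma\notin N$. This is automatic if $m_\gamma\le2$. Let $g$ be the number of ordinary roots.

Suppose that $\gamma$ is good but not ordinary. If $\eta_\gamma$ is good, then $m_\gamma=3$ and $m_{\eta_\gamma}=1$. So $\eta_\gamma$ is either bad or ordinary. Since $\gamma\mapsto\eta_\gamma$ is injective, $|N|\le 2g+2k$. Therefore
$$\operatorname{ht}(\beta^\vee)\le 3k+1+2g.\tag{3}$$

Choose a linear form $h$ on the span of the coroots such that $h(\alpha^\vee)=0$ and its values on the other simple coroots are positive and linearly independent over $\mathbb Q$. For good roots $\gamma,\gamma'$, write
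$$\theta=\langle\gamma^\vee,\gamma'\rangle,\qquad \theta'=\langle\gamma'^\vee,\gamma\rangle,\qquad m=m_\gamma,\qquad m'=m_{\gamma'}.$$

**Lemma 5.** Let $\gamma$ be ordinary and $\gamma'$ good. If $\theta,\theta'\ge2$ and $h(\gamma^\vee)<h(\gamma'^\vee)$, then $\zeta=-s_{\gamma'}\eta_\gamma$ is a bad element of $N$.

*Proof.* Write $\eta=\eta_\gamma$. We have $\langle\eta^\vee,\gamma'\rangle=\theta-1>0$. By sign symmetry,
$$M:=\langle\gamma'^\vee,\eta\rangle=m\theta'-m'>0.$$
Now $\zeta=M\gamma'-\eta$ and $\zeta^\vee=(\theta-1)\gamma'^\vee-\eta^\vee$. Since $h(\zeta^\vee)>0$, the root $\zeta$ is positive. Since $w\gamma'<0<w\eta$, we have $w\zeta<0$. Thus $\zeta\in N$.

Suppose that $\zeta$ is good. As $f(\zeta)=M-m+2$, this means $m=M+1\ge2$. The root $\omega=s_\eta\gamma'$ satisfies
$$\langle\gamma^\vee,\omega\rangle=\theta-(\theta-1)m\le0,\qquad \langle\omega^\vee,\gamma\rangle=\theta'-M.$$
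By sign symmetry, $M\ge\theta'\ge2$.

Suppose first that $\theta\ge3$. Define $c_0=\eta$, $c_1=\gamma'$ and $c_{j+1}=-s_{c_j}c_{j-1}$. Then $c_{j+1}^\vee=\kappa_jc_j^\vee-c_{j-1}^\vee$, where $\kappa_j\in\{\theta-1,M\}$ is at least $2$. By induction, both $h(c_j^\vee)$ and $-\operatorname{ht}(wc_j^\vee)$ are strictly increasing, and they are positive for $j\ge1$. This makes $N$ infinite, which is impossible.

Hence $\theta=2$. The root $-s_\zeta\gamma'=\zeta-\gamma'$ is then annihilated by $f$. So its coroot $M\zeta^\vee-\gamma'^\vee$ annihilates $\alpha$. This reads $M(m'-M+1)=m'$, that is, $(M-1)(m'-M)=0$. Thus $m'=M$ and $m\theta'=2M<2m$, contradicting $\theta'\ge2$. ∎

Form a graph on the ordinary roots by joining distinct $\gamma,\gamma'$ in either of two cases.

*(a) $\theta<0$.* Then $s_\gamma\gamma'=\gamma'+|\theta|\gamma$ is a bad element of $N$. Together with $\gamma$, it determines $\gamma'$. So there are at most $gk/2$ such edges.

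*(b) $\theta,\theta'\ge2$.* Here $h(\gamma^\vee)\ne h(\gamma'^\vee)$. Indeed, equality would give $\gamma'^\vee=\gamma^\vee+c\alpha^\vee$, so $\theta=2+c$ and $\theta'=2-c$, forcing $c=0$. Name the endpoints so that Lemma 5 applies. Then $\gamma$ and the bad root $\zeta$ determine $\gamma'$, which is proportional to $\zeta+\eta_\gamma$. So there are at most $gk$ such edges.

The average degree is therefore at most $3k$. By Turán's theorem there is an independent set $S$ with $|S|\ge g/(3k+1)$.

If $\gamma\ne\gamma'$ lie in $S$ and $m\le m'$, then $\theta\in\{0,1\}$. Otherwise $\theta\ge2$ and $\theta'=1$, and the root $\rho=s_\gamma\gamma'$ violates sign symmetry:
$$\langle\alpha^\vee,\rho\rangle=\theta-1>0,\qquad \langle\rho^\vee,\alpha\rangle=m-m'\le0.$$

We finish with the polynomial method, as in Gerzon's bound for equiangular lines [LS]. On the affine hyperplane $\{f=1\}$ of the span of the roots, consider
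$$F_\gamma(z)=\langle\gamma^\vee,z\rangle\bigl(\langle\gamma^\vee,z\rangle-1\bigr),\qquad\gamma\in S.$$
Order $S$ by increasing $m_\gamma$. The matrix $(F_\gamma(\gamma'))$ is triangular with diagonal entries $2$. So the $F_\gamma$ are linearly independent polynomials of degree at most two in $n-1$ variables, and $|S|\le\binom{n+1}2$. Thus $2g\le(3k+1)n(n+1)$, and (3) gives the bound.

For the example, take the path $0,1,\dots,n-1$ with $e_{21}=2$ and all other nonzero $e_{ij}$ equal to $1$. Start from $\alpha_0^\vee$. In round $t=1,\dots,n-1$, fire $1,2,\dots,n-t$ in order. Both sides of (2) equal $2t-1$ at each firing of round $t$. The final height is $1+\binom n2$. ∎

## 4. Proof of Theorem 2

For the lower bound, take a simply laced star. Starting from the central simple coroot, we may fire any subset of the $n-1$ leaves.

For the upper bound, fix $U\subseteq T\subseteq I$. Consider the quantum coroots $x$ with support $T$ and $\{i:x_i\ge2\}=U$. We show that there are at most $2^{|U|}$ of them. Summing over all pairs $U\subseteq T$ then gives $4^n$. The structural observations in the next two paragraphs come from [HP, Lemma 2.12, Proposition 2.16].

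When $j$ fires from value $0$, it has exactly one nonzero neighbour, and that neighbour has value $1$. This firing therefore commutes with all earlier firings from positive values. So we may begin with the vector equal to $1$ on $T$. From now on, neighbours are taken in $T$.

A vertex $j$ *joins* $U$ when it fires from value $1$. By (2), at that moment it has one of three types:

- **(P)** All its neighbours have value $1$, and $\sum_{i\in T\setminus\{j\}}e_{ij}=3$.
- **(M)** It has exactly two neighbours, of values $2$ and $1$, both with $e_{ij}=1$.
- **(L)** It has exactly one neighbour, of value $3$, with $e_{ij}=1$.

The type depends only on $T$ and $j$. A vertex of type (P) starts a new component of $U$, and any other vertex attaches to exactly one earlier vertex. So each component $C$ of $U$ consists of one vertex $o$ of type (P) and paths issuing from it. It suffices to prove the following.

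**Lemma 6.** There are at most $2^{|C|}$ possibilities for $x|_C$.

*Proof.* Each neighbour of $o=v_0$ begins an *arm* $v_1,\dots,v_{r+1}$ of *size* $r\ge0$. Here $v_1,\dots,v_r\in C$, and $v_{r+1}\notin U$ has constant value $1$. If $v_r$ has type (L), we instead take $v_{r+1}$ to be a dummy vertex of value $0$.

Put $d_i=x_{v_{i-1}}-x_{v_i}$ for $1\le i\le r+1$. Initially all $d_i$ lie in $\{0,1\}$. Firing $o$ increases $d_1$ by one. Firing $v_i$ requires $d_i=d_{i+1}+1$ and swaps these two entries. In particular, values weakly decrease along arms.

Count each arm $e_{v_1o}$ times, so that there are three arms. Write $K$ for the current value of $o$. Then $o$ can fire exactly when the first values of the three arms sum to $2K+1$.

Call an arm *gentle* if its first value is $K$ just before every firing of $o$. On a gentle arm, all $d_i$ stay in $\{0,1\}$. Such an arm has no vertex of type (L), and at the end $d_{r+1}=1$. Hence there are at most $2^r$ possibilities for the final values on a gentle arm together with $o$.

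If some arm has size $0$, the other two are gentle, and the lemma follows. If every $x$ under consideration has $x_o\le3$, then $x|_C\in\{2,3\}^C$, and the lemma again follows. So assume that all arms have positive size and that some $x$ has $x_o\ge4$.

When $o$ fires from $2$, the first values are $2,2,1$. Thus two arms begin with vertices of type (M). The first vertex of the third arm joins $U$ when $K\ge3$, so it has type (L) and joins when $K=3$. Let $c$ be its value. It fires only when $K=2c+1$, so
$$c\le\lfloor(K+1)/2\rfloor.$$

When $o$ fires from $3$, we have $c=2$, so the other first values are $3$ and $2$. Those two arms are therefore distinct. If their sizes are $r$ and $s$, then $|C|=r+s+2$.

For vectors with $x_o\le3$, both of these arms are gentle. Such vectors give at most $2^{r+s}$ possibilities.

For vectors with $x_o\ge4$, let $\mathcal A$ and $\mathcal B$ be the arms with first values $3$ and $2$, respectively, when $o$ fires from $3$. There are two choices for this assignment. Fix one, and let $r,s$ be the respective sizes and $a,b$ the current first values.

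*Case $s=1$.* The value $b$ increases only when $K=2b$. So $b\le\lfloor K/2\rfloor+1$ and $b+c\le K+1$. At each firing of $o$ we must then have $a=K$, with $b$ and $c$ at their upper bounds. After the last firing of $o$, only one of these two bounds increases, and by one. Thus $\mathcal A$ is gentle, and the final $K$ leaves at most two choices for $(b,c)$. This gives at most $2^{r+s}$ possibilities.

*Case $s\ge2$.* If $b$ stays equal to $2$, then $o$ cannot fire from $4$. So $K=4$, $c=2$ and $\mathcal A$ is gentle.

Otherwise $b$ increases from $2$ at a time when $K\ge4$. By (2), at that time $K=4$ and the second vertex of $\mathcal B$ has value $1$. That vertex joins $U$ later. Hence it has type (L), it joins while $b=3$, and $s=2$. It cannot fire again before $b=5$. Consequently $b$ increases from $3$ only when $K=5$, and from $4$ only when $K=7$.

It follows that a firing of $o$ from $4$ has $(a,b,c)=(4,3,2)$. Neither $b$ nor $c$ changes while $K=6$. A firing of $o$ from $5$ has one of two forms.

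- We have $a=5$ and $b+c=6$. Then $\mathcal A$ is gentle, and $o$ cannot fire from $6$.
- We have $(a,b,c)=(4,4,3)$. This creates an entry $d_1=2$ on $\mathcal A$. That entry can only be swapped with $1$'s, so all entries before it equal $1$. Hence $a\le5$ while $K=6$, and again $o$ cannot fire from $6$.

In every case, the final values on $\mathcal B\cap C$ after the first all equal $2$. If $\mathcal A$ is gentle, each $K$ leaves at most four choices for $(b,c)$. This gives at most $4\cdot2^r\le2^{r+s}$ possibilities.

If $\mathcal A$ is not gentle, then $(K,b,c)=(6,4,3)$. Replace the entry $2$ of its difference sequence by $0$. This map is injective, because that entry becomes the first zero. It gives at most $2^{r+1}=2^{r+s-1}$ further possibilities.

The total is at most $2^{r+s}\bigl(1+2\cdot\tfrac32\bigr)=2^{|C|}$. This proves the lemma and Theorem 2. ∎

## 5. Proof of Theorem 3

Every element of $W^+$ has a unique *normal form* $v\pi^\nu u$, with $\nu$ dominant and $v$ minimal in $vW_\nu$. Its length is
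$$\ell^a(v\pi^\nu u)=2\operatorname{ht}(\nu)+\ell(u)-\ell(v),\tag{4}$$
where $\operatorname{ht}$ is extended linearly to coweights. We use these facts from [MO, Ph], recalled in [HP, §3.1]:

- Elements of $W^+$ that differ by a reflection $\pi^{l\beta^\vee}s_\beta$ are comparable.
- If $\beta>0$ and $\langle\mu,\beta\rangle>0$, then $s_\beta\pi^\mu w<\pi^\mu w$.
- If $x<y$, then $\ell^a(y)-\ell^a(x)$ is a positive integer. It equals $1$ exactly when $y$ covers $x$.

If $v$ is not minimal, then (4) holds with $\ge$. To see this, move the $W_\nu$-factor of $v$ across $\pi^\nu$.

Sufficiency in Theorem 3 is [HP, Theorem 3.7]. For necessity, let $y=v\pi^\nu u$ be in normal form, with $W_\nu$ infinite and proper. Choose a connected component $J$ of $\{j:\langle\nu,\alpha_j\rangle=0\}$ that is not of finite type. Since $A$ is indecomposable, some $i\notin J$ is adjacent to $J$. Then $\langle\nu,\alpha_i\rangle>0$.

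The weight $-\alpha_i$ is dominant for $J$, so its stabilizer in $W_J$ is a standard parabolic subgroup $W_K$. The orbit $W_J\alpha_i$ consists of positive roots, and it is infinite. Otherwise its average $\alpha_i+\sum_{j\in J}c_j\alpha_j$ would be $W_J$-invariant. This would give $c\ge0$ and $0\ne A_Jc\ge0$, which forces finite type [Ka, Theorem 4.3].

Put
$$Z=\{z\in W_J:\ell(u^{-1}z)=\ell(u)+\ell(z)\}.$$
For any $t\in W_J$, the Demazure product of $u^{-1}$ and $t$ has the form $u^{-1}z$ with $z\in Z$, and it satisfies $u^{-1}z\ge t$. If $Z\alpha_i$ were finite, every element of $W_J/W_K$ would lie below one of finitely many elements of $W/W_K$ in the Bruhat order. Since $W_J/W_K$ is infinite, $Z\alpha_i$ is infinite.

All but finitely many of the roots $\beta=vz\alpha_i$, with $z\in Z$, are positive. Each positive one satisfies $\langle v\nu,\beta\rangle=\langle\nu,\alpha_i\rangle>0$, so $s_\beta y<y$. Moreover $s_\beta y=(vzs_i)\pi^\nu(z^{-1}u)$, which gives
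$$\ell^a(s_\beta y)\ge2\operatorname{ht}(\nu)+\ell(z)+\ell(u)-\ell(vzs_i)\ge\ell^a(y)-1.$$
These are infinitely many distinct cocovers of $y$. ∎

## 6. Proof of Theorem 4

We use increasing paths for an order on roots, an idea from [Dy, BFP]. The finite-type proof switches pairs of consecutive edges, and such switches can fail to exist in infinite type; see [De, §2.3]. We choose an order, depending on the target, for which all the switches we need do exist.

### Labels and slopes

An *affine root* is a pair $a=(\bar a,l)$, where $\bar a$ is a root and $l\in\mathbb Z$ is the *level*. Put
$$\chi(a)=l+\varepsilon\operatorname{ht}(\bar a)\in\mathbb R(\varepsilon),$$
with $\varepsilon$ a positive infinitesimal. Call $a$ positive if $\chi(a)>0$.

Let $G=W\ltimes Q^\vee$, with product $(u,d)(u',d')=(uu',d'+u'^{-1}d)$. It acts on affine roots by $(u,d)(\gamma,l)=(u\gamma,l-\langle d,\gamma\rangle)$. For $a=(\gamma,l)$, put $r_a=(s_\gamma,l\gamma^\vee)$. Then
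$$r_ac=c-\langle\gamma^\vee,\bar c\rangle a,\qquad gr_ag^{-1}=r_{ga}.$$

Label a Bruhat edge $u\to us_\beta$ by $(u\beta,0)$, and a quantum edge by $(u\beta,1)$. For a path from $u$ with labels $a_1,\dots,a_r$, the element $r_{a_r}\cdots r_{a_1}(u,0)$ records its endpoint and weight.

Call $a$ *admissible at $u$* if $a>0$ and $\beta=u^{-1}\bar a>0$. Put $L(u,d)=\ell(u)+2\operatorname{ht}(d)$. For admissible $a$ of level $l$,
$$L(r_a(u,d))-L(u,d)=\ell(us_\beta)-\ell(u)+2l\operatorname{ht}(\beta^\vee)\ge1.\tag{5}$$
For $l=0$ this holds because $u\beta>0$. For $l\ge1$ it holds because $\operatorname{def}(\beta)\ge0$. Equality holds exactly when $a$ labels an edge from $u$. For a quantum edge, equality forces $\beta$ to be quantum and $\ell(u)=\ell(us_\beta)+\ell(s_\beta)$, so that $\operatorname{Inv}(s_\beta)\subseteq\operatorname{Inv}(u)$.

Fix the target $v$. Choose a linear form $\xi$ whose values $\xi(v\alpha_i)$ are positive and linearly independent over $\mathbb Q$. Define the *slope* of $a$ by
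$$\sigma(a)=\xi(\bar a)/\chi(a).$$
Distinct positive affine roots have distinct slopes, as one sees by cross-multiplying and comparing coefficients in $\varepsilon$. A path is *increasing* if the slopes of its labels increase.

**Lemma 7.** Let $u\to u'\to u''$ have labels $a,b$, with $u''\ne u$ and $\sigma(a)>\sigma(b)$. There is a two-edge path from $u$ to $u''$ of the same weight whose first label has smaller slope.

*Proof.* The roots $\bar a,\bar b$ are linearly independent. Put $c_0=a$ and $c_1=\pm b$, choosing the sign so that $\langle\bar c_0^\vee,\bar c_1\rangle\ge0$. Define $c_j$ for all $j\in\mathbb Z$ by $c_{j+1}=-r_{c_j}c_{j-1}$. Then $r_{c_{j+1}}r_{c_j}=r_br_a$ for all $j$.

Let $m=2,3,4,6,\infty$ according as the product of the Cartan integers of $\bar a,\bar b$ is $0,1,2,3$ or at least $4$. The usual rank-two recurrence shows that, in the basis $c_0,c_1$, we have $\det(c_i,c_j)>0$ for $0<j-i<m$. It also shows that $c_{j+m}=-c_j$ if $m<\infty$.

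Let $\psi_j$ be the sign of $c_j$, and $\vartheta_j$ the sign of $u^{-1}\bar c_j$. Both are signs of linear forms. So each changes sign exactly once modulo $m$ if $m<\infty$, and at most once if $m=\infty$. In the latter case $\vartheta$ does change sign. Otherwise the reflection $s_{u^{-1}\bar a}$, which sends $u^{-1}\bar c_j$ to $-u^{-1}\bar c_{-j}$, would have infinitely many inversions.

Write $\sigma_j=\sigma(c_j)=\sigma(-c_j)$. The difference $\sigma_j-\sigma_i$ is a fixed nonzero multiple of $\det(c_i,c_j)/(\chi(c_i)\chi(c_j))$. Hence there is a sign $\kappa$ such that
$$\operatorname{sgn}(\sigma_j-\sigma_i)=\kappa\psi_i\psi_j\qquad(0<j-i<m).\tag{6}$$

The pair $\Pi_j=(\psi_jc_j,\psi_{j+1}c_{j+1})$ is successively admissible from $u$ exactly when
$$\psi_j=\vartheta_j,\qquad\psi_{j+1}=-\vartheta_{j-1}.\tag{7}$$
In that case it raises $L$ by $2$ in total. By (5), it then labels a path with the required endpoint and weight. The given path is $\Pi_0$.

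Suppose that $\psi$ is constant, so that $m=\infty$ and $\psi=+$. By (7) at $j=0$, we have $\vartheta_j=+$ for $j\ge0$ and $\vartheta_j=-$ for $j<0$. Since $v^{-1}u$ has finitely many inversions, $\sigma_j$ has sign $\vartheta_j$ for large $|j|$. The sequence $\sigma_j$ is monotone by (6), so it is increasing. This contradicts $\sigma_0>\sigma_1$.

There are therefore indices $p,q$ with $\psi_p\ne\psi_{p+1}$ and $\vartheta_{q-1}\ne\vartheta_q$. Condition (7) at $j=0$ gives $\psi_0\psi_1\vartheta_{-1}\vartheta_0=-1$. So exactly one of $p,q$ is $0$, modulo $m$ if $m$ is finite. For $j\in\{p,q\}$, condition (7) now reduces to $\psi_j=\vartheta_j$.

If $m$ is finite, choose representatives with $p<q<p+m$. When $p<q$, both $\psi$ and $\vartheta$ take opposite values at $p$ and $q$. When $q<p$, both take equal values there. Hence both $\Pi_p$ and $\Pi_q$ are paths.

By (6), the difference $\sigma_{q+1}-\sigma_q$ has sign $\kappa$, while $\sigma_{p+1}-\sigma_p$ and $\sigma_q-\sigma_p$ have sign $-\kappa$. So exactly one of the two paths is increasing, and it has the smaller first slope. The other is $\Pi_0$. ∎

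**Lemma 8.** From any vertex there is at most one increasing path to $v$.

*Proof.* Put $R(u)=\{c>0:u^{-1}\bar c<0\}$. Then $R(v)$ is the set of positive affine roots of negative slope. Let $u_0\to\dots\to u_r=v$ be increasing, with labels $a_t$. We have $a_t\in R(u_t)\setminus R(u_{t-1})$. In particular $a_r$, and hence every label, has negative slope.

We prove by descending induction that $a_t$ is the positive affine root of least slope outside $R(u_{t-1})$. At each step we know that
$$c>0\ \text{ and }\ \sigma(c)<\sigma(a_t)\quad\Longrightarrow\quad c\in R(u_t).\tag{8}$$
For $t=r$ this follows from the description of $R(v)$. For $t<r$ it follows from the induction hypothesis.

Write $a=a_t$, $u=u_{t-1}$ and $u_t=us_\beta$. Suppose that some $c$ as in (8) lies outside $R(u)$. Then $\delta=u^{-1}\bar c$ belongs to $\operatorname{Inv}(s_\beta)$, so $e=\langle\beta^\vee,\delta\rangle>0$.

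If $r_ac=c-ea$ were positive, $\sigma(c)$ would be a weighted mean of $\sigma(a)$ and $\sigma(r_ac)$. Then $\sigma(r_ac)<\sigma(a)$, and (8) would give $r_ac\in R(u_t)$. This says that $\delta<0$, which is false. So $c'=ea-c$ is positive, and $\delta'=u^{-1}\bar c'=-s_\beta\delta$ also belongs to $\operatorname{Inv}(s_\beta)$.

*Suppose the edge is a Bruhat edge.* Then $c$ and $c'$ have level zero. Thus $u\delta,u\delta'>0$, and $\delta\ne\beta$ because $c\ne a$. We have
$$\ell(us_\beta)-\ell(u)=\sum_{\gamma\in\operatorname{Inv}(s_\beta)}\operatorname{sgn}(u\gamma).$$
The root $\beta$ contributes $1$. The other roots form pairs $\{\gamma,-s_\beta\gamma\}$ whose sum is a positive multiple of $\beta$, so each pair contributes at least $0$. The pair $\{\delta,\delta'\}$ contributes $2$. The total is at least $3$, a contradiction.

*Suppose the edge is quantum.* Then $u\delta,u\delta'<0$, so $c$ and $c'$ have level at least $1$. Their levels sum to $e$, so $e\ge2$. A quantum coroot $\beta^\vee$ pairs to $1$ with every element of $\operatorname{Inv}(s_\beta)\setminus\{\beta\}$ [HP, Lemma 2.9]. Hence $\delta=\beta$, $e=2$ and $c=a$, again a contradiction.

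So each label is determined by the vertex it leaves. That vertex is never $v$, because every label lies in $R(v)$. This determines the path. ∎

*Proof of Theorem 4.* For every $u$ and $i$ there is a loop $u\to us_i\to u$, of weight $\alpha_i^\vee$. In particular, the graph is strongly connected.

Take any path from $u$ to $v$. If it contains a two-edge loop, delete the loop. If it contains none and is not increasing, apply Lemma 7. The first operation shortens the path. The second lowers its slope sequence lexicographically. There are finitely many paths of each length from $u$, so the process terminates.

It ends at the unique increasing path, and it never increases the weight. So the weight of that path is the least weight. By (5), a path of weight $d$ has $\ell(v)-\ell(u)+2\operatorname{ht}(d)$ edges, which proves the last assertion. ∎

### Explicit intervals

Call $\lambda$ *$D$-deep* if $\lambda+\beta_1^\vee+\dots+\beta_r^\vee$ is regular dominant for all $0\le r\le D$ and all quantum roots $\beta_j$. By Theorem 1, this holds whenever every $\langle\lambda,\alpha_i\rangle$ exceeds $D(n^2+n+1)\max|a_{ij}|$.

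**Corollary 9.** Let $x=v\pi^\lambda u$ and $y=v'\pi^\mu u'$ be in normal form. Suppose that $\lambda$ is $D$-deep and $\ell^a(y)\le\ell^a(x)+D$. Then
$$x\le y\iff \mu-\lambda-\operatorname{wt}(v',v)-\operatorname{wt}(u^{-1},u'^{-1})\in\sum_i\mathbb Z_{\ge0}\,\alpha_i^\vee.$$

For finite $W$, a general criterion of this kind is due to Schremmer [Sc].

*Proof.* By [Ph], as restated in [HP, Lemma 3.2], every cover of $x$ has one of the forms
$$vs_\beta\pi^{\lambda+l\beta^\vee}u,\qquad v\pi^{\lambda+l\beta^\vee}s_\beta u,$$
where either $l=0$, or $l=1$ and $\beta$ is quantum. Each such element differs from $x$ by a reflection. For $1$-deep $\lambda$, formula (4) shows that it is a cover exactly when $vs_\beta\to v$, respectively $u^{-1}\to u^{-1}s_\beta$, is an edge of weight $l\beta^\vee$.

By depth, this description applies for $D$ successive covers. Now consider paths from $v'$ to $v$ and from $u^{-1}$ to $u'^{-1}$ of total weight $\mu-\lambda$. Together they have exactly $\ell^a(y)-\ell^a(x)\le D$ edges. Hence $x\le y$ if and only if such paths exist. Theorem 4, together with the loops of weight $\alpha_i^\vee$, gives the criterion. ∎
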